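\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{\roman*.)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\proj}{\rightsquigarrow}
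\newcommand{\Lie}{\mathcal{L}}

\title{The Standard Courant Algebroid is Universal for Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Courant algebroid is a reduction of the standard Courant algebroid of a Euclidean space. Nothing is assumed about the anchor, the signature or the topology of the base. A Courant algebroid of rank $r$ over an $m$-dimensional manifold is realized inside $TP\oplus T^*P$ for a manifold $P$ of dimension $m+r$. This realization is canonical as a germ and its dimension is optimal in general, so it is the counterpart of the symplectic realization of a Poisson manifold. We determine when coisotropic reduction suffices, and we show that every Dirac structure and every Lie bialgebroid is a reduction of a constant one. Finally, universality is proved for symplectic NQ-manifolds of every positive degree.
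\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic manifolds are the simplest Poisson manifolds, and all others are obtained from them by reduction. This is the realization theorem of Karasev and Weinstein \cite{Kar,Wei83}: for every Poisson manifold $M$ there are a symplectic manifold $P$ of dimension $2\dim M$ and a surjective submersion $t\colon P\to M$ with
\begin{equation}
\{t^*f,t^*g\}_P=t^*\{f,g\}_M .
\end{equation}
Gotay and Tuynman \cite{GT} showed that a symplectic manifold whose class has finite integral rank is in turn a reduction of some $\R^{2N}$.

In generalized geometry the simplest objects are the exact Courant algebroids, and among them the standard one,
\begin{equation}
\TT P=TP\oplus T^*P .
\end{equation}
The axioms of a general Courant algebroid were introduced by Liu, Weinstein and Xu \cite{LWX}. Reduction has been studied by many authors, see e.g.\ \cite{Sev,BCG,Zam,BCMZ,BC}, and it is known to produce non-exact Courant algebroids from exact ones. Equivariant exact Courant algebroids on principal bundles descend to transitive ones \cite{Sev,BCG,BH}. A quadratic Lie algebra is realized on its Lie group, and on the quotient by any closed Lagrangian subgroup \cite{ABM,LM}. The Poisson groupoid of Mackenzie and Xu \cite{MX} relates a Lie bialgebroid to that of a Poisson manifold. All these constructions rest on a Lie group or Lie groupoid attached to the given object. A general Courant algebroid comes with nothing of this kind, since its anchor may change rank and it need not contain a Dirac structure, even locally. To our knowledge it has not been decided which Courant algebroids are reductions of exact ones.

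We show that all of them are. The statement is naturally expressed through the constraint manifolds and constraint vector bundles of Dippell and Kern \cite{DK}, who used them to reduce Lie (bi-)algebroids and Dirac manifolds and left Courant algebroids for future work. Our main result, Theorem~\ref{thm:universal}, says that every Courant algebroid of rank $r$ over an $m$-dimensional manifold is the reduction of a constraint structure on
\begin{equation}
\TT\R^N,\qquad N=2(m+r)+1 .
\end{equation}
The constraint submanifold has dimension $m+r$ and the leaves are copies of $\R^r$. Courant algebroids are therefore exactly the subquotients of the standard example, and the standard bracket satisfies no identities beyond those valid in all Courant algebroids.

The same method gives flat models for the other structures of the theory. Every Dirac structure, in any Courant algebroid, is a coisotropic reduction of the tangent bundle $T\R^N\subseteq\TT\R^N$. Every Lie bialgebroid is a reduction, in the sense of \cite{DK}, of the Lie bialgebroid of the canonical symplectic form on $\R^{2N}$. For Courant algebroids without a Dirac structure coisotropic reduction is not enough, even in split signature, and we characterize the ones it reaches.

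The proof starts from a degenerate relation between $\TT P$ and the given Courant algebroid and moves it by the flow of a tautological section until it becomes surjective. The idea of building realizations from such a flow is due to Crainic and M\u{a}rcu\c{t} \cite{CM} for Poisson manifolds and to Frejlich and M\u{a}rcu\c{t} \cite{FM} for Dirac manifolds. Flows of sections are also the tool behind the splitting theorems of \cite{BLM}. As in those works the construction takes place near a zero section, and we make no claim that the realizations are complete.

The paper is organized as follows. Section~\ref{sec:prelim} introduces constraint Courant algebroids and describes them by their quotient maps. Section~\ref{sec:real} contains the main results: existence and uniqueness of realizations, and the universality theorem. In Section~\ref{sec:appl} we apply them to coisotropic reduction, Dirac structures and Lie bialgebroids, and we extend universality to all degrees. Two standard facts are recalled in Appendix~\ref{sec:app}.

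\paragraph{Notation and conventions}
Manifolds are smooth, Hausdorff and second countable, and submanifolds are embedded. The base of the Courant algebroid to be realized is connected. We use the non-skew-symmetric bracket, and we denote all anchors by $\rho$. Annihilators are written $\Ann$, and orthogonal complements with respect to the pairing are written $\perp$.

\section{Preliminaries}\label{sec:prelim}

This section sets up the language. In Section~\ref{sec:inv} we recall involutive subbundles with support and give a test for involutivity. In Section~\ref{sec:con} we define constraint Courant algebroids and their reduction.

\subsection{Involutive Subbundles}\label{sec:inv}

A \emph{Courant algebroid} is a vector bundle $E\to M$ with a non-degenerate symmetric pairing, an anchor $\rho\colon E\to TM$ and an $\R$-bilinear bracket on $\Gamma(E)$ such that
\begin{equation}\label{eq:axioms}
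\begin{split}
\br{a,\br{b,c}}&=\br{\br{a,b},c}+\br{b,\br{a,c}},\\
\rho(a)\pa{b,c}&=\pa{\br{a,b},c}+\pa{b,\br{a,c}},\\
\br{a,b}+\br{b,a}&=\rho^*\dd\pa{a,b}.
\end{split}
\end{equation}
Here $\rho^*\colon T^*M\to E$ is the transpose of $\rho$. The anchor preserves brackets, $\rho\rho^*=0$, and
\begin{gather}
\br{a,fb}=f\br{a,b}+(\rho(a)f)b,\qquad
\br{fa,b}=f\br{a,b}-(\rho(b)f)a+\pa{a,b}\rho^*\dd f,\label{eq:leibniz}\\
\br{\rho^*\dd f,a}=0,\qquad \br{a,\rho^*\dd f}=\rho^*\dd(\rho(a)f).\label{eq:exact}
\end{gather}
We call $E$ \emph{exact} if $0\to T^*M\to E\to TM\to0$ is exact. The \emph{standard} Courant algebroid $\TT P$ has
\[
\pa{X+\alpha,Y+\beta}=\alpha(Y)+\beta(X),\qquad
\br{X+\alpha,Y+\beta}=[X,Y]+\Lie_X\beta-\iota_Y\dd\alpha .
\]
Changing the sign of the pairing gives a Courant algebroid $\overline E$, in which $\rho^*$ changes sign as well. On a product $E_1\times E_2$, sections pulled back from the factors are bracketed componentwise.

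\begin{definition}[Involutive subbundle]
Let $G$ be a Courant algebroid, $S$ a closed submanifold of its base and $L\subseteq G|_S$ a subbundle. Write $\Gamma(G,L)$ for the sections of $G$ whose restriction to $S$ lies in $L$.
\begin{enumerate}
\item $L$ is \emph{involutive with support} $S$ if it is isotropic, $\rho(L)\subseteq TS$, $\rho^*(\Ann TS)\subseteq L$, and $\Gamma(G,L)$ is closed under the bracket.
\item If moreover $L=L^\perp$, it is a \emph{Dirac structure with support} $S$. When no support is mentioned, $S$ is the whole base.
\end{enumerate}
\end{definition}

These notions are standard, see \cite{BIS,LM,Vys}. For $L=L^\perp$ the condition $\rho^*(\Ann TS)\subseteq L$ follows from $\rho(L)\subseteq TS$.

\begin{lemma}[Involutivity test]\label{lem:test}
Let $L\subseteq G|_S$ be isotropic with $\rho(L)\subseteq TS$ and $\rho^*(\Ann TS)\subseteq L$. Suppose that a family of sections $a_i\in\Gamma(G,L)$ spans every fibre of $L$ and satisfies $\br{a_i,a_j}\in\Gamma(G,L)$. Then $L$ is involutive.
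\end{lemma}

\begin{proof}
Locally every element of $\Gamma(G,L)$ is a sum of terms $fa_i$ and $gb$, where $g$ vanishes on $S$ and $b$ is arbitrary. Since $\pa{a_i,a_j}$ vanishes on $S$, the rules \eqref{eq:leibniz} give $\br{fa_i,f'a_j}\in\Gamma(G,L)$. For $a\in\Gamma(G,L)$ the function $\rho(a)g$ vanishes on $S$. Hence along $S$ we have $\br{a,gb}=0$ and $\br{gb,a}=\pa{b,a}\rho^*\dd g\in L$.
\end{proof}

\subsection{Constraint Courant Algebroids}\label{sec:con}

We recall some notions from \cite[Section 3]{DK}. A \emph{constraint manifold} $\mathcal M=(M_\sT,C,D)$ consists of a manifold, a closed submanifold $C$, and an involutive distribution $D$ on $C$ with smooth leaf space $\mathcal M_\red=C/D$. A \emph{constraint vector bundle} $\mathcal E$ consists of a vector bundle $E_\sT\to M_\sT$, subbundles $E_0\subseteq E_\sN\subseteq E_\sT|_C$, and a holonomy-free $D$-connection on $E_\sN/E_0$. It reduces to a vector bundle $\mathcal E_\red\to\mathcal M_\red$. The quotient $E_\sN/E_0$ is the pull-back of $\mathcal E_\red$, and its flat sections are the pull-back sections.

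The module $\Gamma(\mathcal E)_\sN$ consists of the sections of $E_\sT$ that lie in $E_\sN$ along $C$ and are flat modulo $E_0$. The submodule $\Gamma(\mathcal E)_0$ consists of those that lie in $E_0$ along $C$, and the quotient is $\Gamma(\mathcal E_\red)$. This applies in particular to functions, vector fields and one-forms. A multilinear operation is \emph{constraint} if it sends $\sN$-arguments to $\sN$-values, and to $0$-values as soon as one of these arguments is in the $0$-component.

\begin{definition}[Constraint Courant algebroid]
A \emph{constraint Courant algebroid} is a constraint vector bundle $\mathcal E$ together with a Courant algebroid structure on $E_\sT$ such that
\begin{enumerate}
\item the pairing, the bracket, $\rho$ and $\rho^*$ are constraint operations on sections,
\item $E_0=E_\sN\cap E_\sN^\perp$.
\end{enumerate}
It is called \emph{coisotropic} if $E_0=E_\sN^\perp$.
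\end{definition}

The coisotropic case corresponds to the reduction data of \cite{BCMZ}. It is convenient to describe a constraint Courant algebroid by its quotient map, and to allow slightly more general maps.

\begin{definition}[Projections and reduction maps]
Let $E'\to M'$ and $E\to M$ be Courant algebroids.
\begin{enumerate}
\item A \emph{projection} $(p,W,q)\colon E'\proj E$ consists of a smooth map $p\colon C\to M$ on a closed submanifold $C\subseteq M'$, a subbundle $W\subseteq E'|_C$, and a fibrewise surjective bundle map $q\colon W\to E$ over $p$, such that
\[
\gr(q)=\{(qw,w)\mid w\in W\}\subseteq E\times\overline{E'}
\]
is involutive with support $\gr(p)=\{(p(c),c)\mid c\in C\}$.
\item It is \emph{coisotropic} if $\gr(q)$ is a Dirac structure with support.
\item It is a \emph{reduction map} if $p$ is a surjective submersion with connected fibres.
\end{enumerate}
\end{definition}

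For sections $a\in\Gamma(E')$ and $e\in\Gamma(E)$ we write $a\sim e$ if $a|_C$ lies in $W$ and $q\circ a|_C=e\circ p$. Since $q$ is surjective, the pairs $(e,a)$ with $a\sim e$ span $\gr(q)$. By Lemma~\ref{lem:test}, involutivity of $\gr(q)$ therefore means the following.
\begin{enumerate}[label=(P\arabic*)]
\item $\pa{qw,qw'}=\pa{w,w'}$.
\item $\rho(W)\subseteq TC$ and $Tp(\rho w)=\rho(qw)$.
\item If $\alpha\in T^*_cM'$ and $\xi\in T^*_{p(c)}M$ satisfy $\alpha|_{TC}=p^*\xi$, then $\rho^*\alpha\in W$ and $q(\rho^*\alpha)=\rho^*\xi$.
\item If $a\sim e$ and $a'\sim e'$, then $\br{a,a'}\sim\br{e,e'}$.
\end{enumerate}
By (P1) we have $\ker q=W\cap W^\perp$. The projection is coisotropic if and only if $\ker q=W^\perp$, that is,
\begin{equation}\label{eq:rank}
2\rk W=\rk E'+\rk E .
\end{equation}
In this case (P3) follows from (P1) and (P2).

\begin{proposition}[Reduction of Courant algebroids]\label{prop:red}
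The reduction of a constraint Courant algebroid $\mathcal E$ is a Courant algebroid, and the quotient maps form a reduction map $E_\sT\proj\mathcal E_\red$. Conversely, every reduction map $E'\proj E$ arises in this way from a constraint Courant algebroid with $E_\sT=E'$ and $\mathcal E_\red\simeq E$.
\end{proposition}

\begin{proof}
Let $p\colon C\to\mathcal M_\red$ and $q\colon E_\sN\to\mathcal E_\red$ be the quotient maps. The $\sN$-sections are the sections $a$ with $a\sim e$ for some $e$, every $e$ occurs, and the $0$-sections are those with $a\sim0$. Hence the four operations descend and inherit \eqref{eq:axioms}. The reduced pairing is non-degenerate because $E_0=E_\sN\cap E_\sN^\perp$. Conditions (P1)--(P4) restate the definition of the reduced operations.

Conversely, put $D=\ker Tp$, $E_\sN=W$ and $E_0=\ker q$, and give $W/\ker q\simeq p^*E$ the $D$-connection for which pull-back sections are flat. Since the fibres of $p$ are connected, the $\sN$- and $0$-sections are as above. Then (P1)--(P4) say that the four operations are constraint.
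\end{proof}

We say that $E$ is a \emph{(coisotropic) reduction} of $E'$ if there is a (coisotropic) reduction map $E'\proj E$.

\begin{example}[Generalized tangent bundle]\label{ex:standard}
For a constraint manifold $(Y,C,D)$ with quotient map $p$, let $W=TC\oplus\Ann D$ and $q(X+\alpha)=Tp(X)+\xi$, where $\alpha|_{TC}=p^*\xi$. This is a coisotropic reduction map $\TT Y\proj\TT(C/D)$, see \cite[Section 4.3]{DK}. In particular, by Whitney's theorem on closed embeddings, $\TT P$ is a coisotropic reduction of $\TT\R^{2\dim P+1}$.
\end{example}

\begin{lemma}[Reduction in stages]\label{lem:stages}
Let $(p_2,W_2,q_2)\colon E''\proj E'$ and $(p_1,W_1,q_1)\colon E'\proj E$ be reduction maps, defined on $C_2$ and $C_1$. Then $p_1p_2$ and $q_1q_2$, defined on $C=p_2^{-1}(C_1)$ and $W=q_2^{-1}(W_1)$, form a reduction map $E''\proj E$. It is coisotropic if both are.
\end{lemma}

\begin{proof}
Conditions (P1) and (P2) are clear, and $p_1p_2$ is a surjective submersion with connected fibres.

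For (P3) let $\alpha|_{TC}=(p_1p_2)^*\xi$ and choose $\xi'$ with $\xi'|_{TC_1}=p_1^*\xi$. Then $\alpha|_{TC_2}-p_2^*\xi'$ annihilates $TC=Tp_2^{-1}(TC_1)$, so it equals $p_2^*\gamma$ with $\gamma\in\Ann TC_1$. Replace $\xi'$ by $\xi'+\gamma$ and apply (P3) twice.

The pairs $(e,a'')$ with $a''\sim a'\sim e$ for some $a'$ span the graph of $q_1q_2$ and are closed under the bracket, so Lemma~\ref{lem:test} applies. The last claim follows from \eqref{eq:rank}.
\end{proof}

\section{Realizations of Courant Algebroids}\label{sec:real}

In Section~\ref{sec:exist} we attach to each Dirac structure with support a projection from a standard Courant algebroid. Section~\ref{sec:unique} shows that the smallest such projection is unique as a germ. In Section~\ref{sec:univ} we apply this to the diagonal of $E\times\overline E$ and obtain the universality theorem.

\subsection{Existence of Realizations}\label{sec:exist}

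Let $F\to M$ be a Courant algebroid and $L$ a Dirac structure with support $S$. Let $V\subseteq F|_S$ be a subbundle with
\begin{equation}\label{eq:span}
L+V+\rho^*(T^*M)=F|_S ,
\end{equation}
for instance a complement of $L$. Write $s\colon V\to S\subseteq M$ for the bundle projection and identify $S$ with the zero section. Along $S$ we have $TV=TS\oplus V$ and $T^*V=T^*S\oplus V^*$. For $f\in F|_S$ put $f^\flat=\pa{f,\cdot\,}|_V\in V^*$.

An \emph{extension} of $V$ is a smooth family of sections $\sigma_v\in\Gamma(F)$, $v\in V$, which is linear on the fibres of $V$ and satisfies $\sigma_v(s(v))=v$. Extensions exist: such a family is a section of a homomorphism bundle over $M\times S$ with prescribed values on the diagonal copy of $S$, which is a closed submanifold.

\begin{theorem}[Realization]\label{thm:exist}
Every extension $\sigma$ of $V$ determines, on some open neighbourhood $P\subseteq V$ of $S$, a coisotropic projection $(t,W,q)\colon\TT P\proj F$ which is defined on all of $P$, and for which $t|_S$ is the inclusion. At $x\in S$ the space $W_x$ consists of the elements
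\begin{equation}\label{eq:w}
w(l,u,\xi)=\big(\rho(l)+u\big)+\Big(\xi|_{TS}+\big(l+\rho^*\xi+\tfrac12u\big)^\flat\Big)\in T_xP\oplus T_x^*P
\end{equation}
with $l\in L_x$, $u\in V_x$ and $\xi\in T_x^*M$, and
\begin{equation}\label{eq:qw}
q\,w(l,u,\xi)=l+\rho^*\xi+u .
\end{equation}
\end{theorem}

\begin{proof}
We work in the Courant algebroid $G=F\times\overline{\TT V}$ over $M\times V$.

\emph{Step 1: a degenerate relation.} Over $\gr(s)$ define
\begin{equation}\label{eq:R0}
R_0=\big\{(l+\rho^*\xi,\;X+s^*\xi)\bigm| l\in L,\ \xi\in T^*M,\ X\in TV,\ Ts(X)=\rho(l)\big\}.
\end{equation}
It is isotropic, because $\pa{l+\rho^*\xi,l'+\rho^*\xi'}=\xi(Ts\,X')+\xi'(Ts\,X)$. A triple $(l,\xi,X)$ gives the zero element exactly when $X=0$, $\xi\in\Ann TS$ and $l=-\rho^*\xi$. Hence $R_0$ is a subbundle of rank $\rk L+\rk V+\dim S$, which is half the rank of $G$. Its anchor is tangent to $\gr(s)$.

The bundle $R_0$ is spanned by sections of two kinds. The first are the pairs $(a,X)$ with $a\in\Gamma(F,L)$ and $X$ a vector field on $V$ which is $s$-related to $\rho(a)$. These are closed under the bracket. The second are the sections $(\rho^*\dd f,\dd s^*f)=\rho^*\dd(f-s^*f)$ with $f\in C^\infty(M)$. By \eqref{eq:exact}, a bracket involving one of them is zero or of the form $\rho^*\dd h$ with $h$ vanishing on $\gr(s)$. By Lemma~\ref{lem:test}, $R_0$ is a Dirac structure with support $\gr(s)$.

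\emph{Step 2: the flow.} Consider the section $\hat\sigma(y,v)=(\sigma_v(y),0)$ of $G$ and its flow $\Phi_\tau$ from Lemma~\ref{lem:flow}. The underlying flow on $M\times V$ fixes $v$ and moves $y$ along $\rho(\sigma_v)$. Since $\hat\sigma$ vanishes on $M\times S$, the flow exists up to time $1$ near this set. For $v$ in a neighbourhood $P$ of $S$ let $t(v)$ be the time-one image of $s(v)$ under the flow of $\rho(\sigma_v)$. As $\Phi_1$ is an isomorphism of Courant algebroids,
\[
R=\Phi_1(R_0)
\]
is a Dirac structure in $F\times\overline{\TT P}$ with support $\gr(t)$.

\emph{Step 3: the relation along $S$.} Let $x\in S$ and $z=(x,0_x)$. In linear fibre coordinates $v^i$ on $V$ we have $\hat\sigma=\sum_i v^i\sigma_i$ near $z$, where the $\sigma_i(z)$ form the corresponding basis of $V_x$. By \eqref{eq:leibniz}, for every section $b$ of $G$,
\[
\br{\hat\sigma,b}(z)=\sum_i\Big(-(\rho(b)v^i)\,\sigma_i+\pa{\sigma_i,b}\,\rho^*\dd v^i\Big)(z).
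\]
In $\overline{\TT V}$ we have $\rho^*\dd v^i=-\dd v^i$. So if $b(z)=(f,X+\alpha)$ and $u$ is the $V$-component of $X$, the right-hand side equals $\nu\,b(z):=-(u,f^\flat)$. The endomorphism $\nu$ of $G_z$ satisfies $\nu^2b(z)=(0,u^\flat)$ and $\nu^3=0$. By Lemma~\ref{lem:flow} the map $\Phi_1$ acts on $G_z$ as $\exp(-\nu)$, so
\[
\Phi_1(f,\,X+\alpha)=\big(f+u,\;X+\alpha+(f+\tfrac12u)^\flat\big).
\]
Applied to \eqref{eq:R0}, this shows that $R_z$ consists of the pairs $(l+\rho^*\xi+u,\,w(l,u,\xi))$.

By \eqref{eq:span} the map $R\to F$ is surjective along $S$. After shrinking $P$ it is surjective on every fibre. If $(f,0)\in R$, then $f$ is orthogonal to the image of this map, so $f=0$. Thus $R\to\TT P$ is injective. Its image is a subbundle $W$, and $R$ is the graph of a fibrewise surjective map $q\colon W\to F$.
\end{proof}

\subsection{Uniqueness of Realizations}\label{sec:unique}

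When $V$ is a complement of $L$, the projection just constructed has an intrinsic description.

\begin{definition}[Minimal realization]
A \emph{minimal realization} of $(F,L)$ consists of a manifold $P$ containing $S$ as a closed submanifold and a coisotropic projection $(t,W,q)\colon\TT P\proj F$, defined on all of $P$, such that $t|_S$ is the inclusion and, along $S$,
\begin{equation}\label{eq:minimal}
\TT P=W^\perp\oplus(TP\oplus\Ann TS),\qquad q\big(W\cap(TS\oplus\Ann TS)\big)=L .
\end{equation}
\end{definition}

By \eqref{eq:rank} the first condition forces $\dim P=\dim S+\frac12\rk F$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Every pair $(F,L)$ has a minimal realization. Any two minimal realizations $(t,W,q)$ on $P$ and $(t',W',q')$ on $P'$ are isomorphic near $S$. This means that there are a germ of diffeomorphism $\psi\colon P\to P'$ fixing $S$ and a closed two-form $B$ such that $\Psi=\psi_*\circ e^B\colon\TT P\to\TT P'$ satisfies
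\[
t'\psi=t,\qquad\Psi(W)=W',\qquad q'\Psi=q .
\]
\end{theorem}

\begin{proof}
Let $V$ be a complement of $L$ and let $(t,W,q)$ be given by Theorem~\ref{thm:exist}. Then $\rk W^\perp=\dim S$. The element \eqref{eq:w} lies in $TP\oplus\Ann TS$ exactly when $\xi\in\Ann TS$, and then $\rho^*\xi\in L$. If such an element lies in $W^\perp=\ker q$, then $u=0$ and $l=-\rho^*\xi$, so it is zero. It lies in $TS\oplus\Ann TS$ exactly when $u=0$. This proves \eqref{eq:minimal}.

It suffices to compare this model with an arbitrary minimal realization $(t',W',q')$. We do so by applying Theorem~\ref{thm:exist} to $\TT P'$ and the Dirac structure $L'=TS\oplus\Ann TS$ with support $S$.

By \eqref{eq:minimal}, $q'$ maps $Y=W'\cap(TP'\oplus\Ann TS)$ isomorphically onto $F|_S$, and it maps $Y\cap L'$ onto $L$. Let $V'\subseteq Y$ be the preimage of $V$, and identify it with $V$. Since $V'\cap L'=0$, the anchor maps $V'$ injectively into $TP'/TS$, and hence onto it by counting ranks. So $L'+V'+T^*P'=\TT P'$ along $S$. Because $q'$ is surjective, we can choose an extension $\sigma'$ of $V'$ with $\sigma'_v\sim\sigma_v$ for all $v$.

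Theorem~\ref{thm:exist} now gives, after shrinking $P$, a coisotropic projection $\TT P\proj\TT P'$ over a map $\psi$ which fixes $S$. Both bundles have the same rank, so it is a fibrewise isomorphism $\Psi\colon\TT P\to\TT P'$. By (P2) the map $\psi$ is a local diffeomorphism, and hence a diffeomorphism near $S$. Thus $\Psi$ is an isomorphism of standard Courant algebroids. Every such isomorphism has the form $\psi_*\circ e^B$ with $B$ closed \cite{Sev,Gua}.

It remains to compare $q$ with $q'\Psi$. Let $R_0'$, $\hat\sigma'$ and $\Phi'_\tau$ be the objects used to construct $\Psi$, and consider the projection
\[
\hat q=q'\times\mathrm{id}\colon\TT P'\times\overline{\TT V}\proj F\times\overline{\TT V},
\]
with domain $\hat W=W'\times\TT V$. We have $\hat\sigma'\sim\hat\sigma$. By Lemma~\ref{lem:flow}, applied to $\gr(\hat q)$, the flow $\Phi'_\tau$ preserves $\hat W$ and $\hat q\,\Phi'_\tau=\Phi_\tau\hat q$.

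Next we claim that $R_0\subseteq\hat q(R_0'\cap\hat W)$. Given $(l+\rho^*\xi,X+s^*\xi)\in R_0$, choose $l'\in W'\cap L'$ with $q'l'=l$. Then $\rho(l')=\rho(l)=Ts(X)$ by (P2). By (P3) the element $(l'+t'^*\xi,\,X+s^*\xi)$ lies in $R_0'\cap\hat W$ and is a preimage.

Applying the flows gives $\gr(q)\subseteq\hat q(\gr(\Psi)\cap\hat W)$. This says that $t=t'\psi$, that $\Psi(W)\subseteq W'$ and that $q=q'\Psi$ on $W$. Since $W$ and $W'$ have the same rank, $\Psi(W)=W'$.
\end{proof}

\subsection{Universality of the Standard Courant Algebroid}\label{sec:univ}

A Courant algebroid $E$ need not contain a Dirac structure, but $E\times\overline E$ always contains one supported on the diagonal. This gives our main result.

\begin{theorem}[Universality]\label{thm:universal}
Let $E$ be a Courant algebroid of rank $r$ over a manifold $M$ of dimension $m$.
\begin{enumerate}
\item There are an open neighbourhood $P\subseteq E$ of the zero section and a reduction map $(t_1,W_1,q_1)\colon\TT P\proj E$, defined on all of $P$, such that the fibres of $t_1$ are diffeomorphic to $\R^r$.
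\item The bundle $W_1$ has rank $m+r$, and $W_1^\perp$ is the domain of a projection $\TT P\proj\overline E$ over a second retraction $t_2\colon P\to M$.
\item For $N=2(m+r)+1$ there is a constraint Courant algebroid with total component $\TT\R^N$ whose reduction is isomorphic to $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=E\times\overline E$ and let $S\simeq M$ be the diagonal of $M\times M$. The bundle $L=\{(e,e)\}$ over $S$ is Lagrangian, its anchor is tangent to $S$, and it is spanned by the sections $(a,a)$. By Lemma~\ref{lem:test} it is a Dirac structure with support $S$. Apply Theorem~\ref{thm:exist} with the complement $V=E\times0$. We obtain a neighbourhood $P\subseteq E$ of $M$, a map $t=(t_1,t_2)$ whose components are retractions onto $M$, and a surjective map
\[
q=(q_1,q_2)\colon W\to E\times\overline E .
\]
By Lemma~\ref{lem:tube} we may shrink $P$ so that $t_1$ is a submersion with fibres $\R^r$.

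Put $W_1=\ker q_2$. Since $q$ is surjective, $W_1$ is a subbundle and $q_1\colon W_1\to E$ is surjective. Conditions (P1) and (P2) for $q_1$ follow from those for $q$. Condition (P3) is the one for $q$ applied to covectors $(\xi,0)$. Finally, $a\sim e$ holds for $q_1|_{W_1}$ if and only if $a\sim(e,0)$ holds for $q$, and sections of the form $(e,0)$ are closed under the bracket. This gives (P4) and proves the first part.

In the same way $W_2=\ker q_1$ is the domain of a projection onto $\overline E$. By \eqref{eq:rank} we have $\rk W=m+2r$, so $W_1$ and $W_2$ both have rank $m+r=\dim P$. They are orthogonal by (P1), and hence $W_2=W_1^\perp$.

The third part follows from the first by Example~\ref{ex:standard}, Lemma~\ref{lem:stages} and Proposition~\ref{prop:red}.
\end{proof}

\begin{remark}
The second part is the analogue of the dual pair formed by source and target of a symplectic groupoid. By Theorem~\ref{thm:unique} the germ of $(P,t,W,q)$ along $M$ depends only on $E$, up to diffeomorphisms and closed two-forms. If $E$ is a quadratic Lie algebra, one recovers the known identification of $E\oplus\overline E$ with the generalized tangent spaces of its Lie group near the unit \cite{ABM}.
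\end{remark}

The dimension $m+r$ cannot be lowered in general.

\begin{proposition}[Optimality]\label{prop:optimal}
Suppose that $E$ has zero anchor, and let $\kappa$ be the maximal dimension of an isotropic subspace in a fibre. Every reduction map from an exact Courant algebroid onto $E$ has $\dim C\geq m+r-\kappa$. In particular $\dim C\geq m+r$ for $E=M\times\R^r$ with the Euclidean pairing and zero bracket.
\end{proposition}

\begin{proof}
Fix $c\in C$. In an exact Courant algebroid $\ker\rho$ is isotropic, so $q(W_c\cap\ker\rho)$ has dimension at most $\kappa$. Since $q$ is surjective, $\dim\rho(W_c)\geq r-\kappa$. By (P2) we have $\rho(W_c)\subseteq\ker T_cp$, and this space has dimension $\dim C-m$.
\end{proof}

\begin{corollary}[No special identities]
Consider an equation between expressions built from sections and functions by linear combinations, multiplication by functions, the pairing, the bracket, and the operations $\rho(a)f$ and $\rho^*\dd f$. If it holds identically in $\TT\R^N$ for every $N$, then it holds in every Courant algebroid.
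\end{corollary}

\begin{proof}
In Theorem~\ref{thm:universal} the $\sN$-sections and $\sN$-functions are closed under these operations. They map onto $\Gamma(E)$ and $C^\infty(M)$, and this map preserves the operations.
\end{proof}

\section{Applications of the Realization Theorem}\label{sec:appl}

Section~\ref{sec:coiso} determines which Courant algebroids are coisotropic reductions of exact ones. In Section~\ref{sec:dirac} we construct flat models for Dirac structures and Lie bialgebroids. Section~\ref{sec:graded} carries the flow argument over to symplectic NQ-manifolds.

\subsection{Coisotropic Reduction of Exact Courant Algebroids}\label{sec:coiso}

We use the pull-back of a Courant algebroid $E\to M$ along a submersion $p\colon C\to M$, as defined in \cite{LM}. Over $\gr(p)$ the bundle $E\times\overline{\TT C}$ contains
\[
Z=\{(\rho^*\xi,p^*\xi)\mid\xi\in T^*M\},\qquad Z^\perp=\{(e,X+\alpha)\mid Tp(X)=\rho(e)\},
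\]
and $p^!E=Z^\perp/Z$ is a Courant algebroid over $C$. Its bracket is computed by extending sections of $Z^\perp$. Locally it is the product of $E$ with the standard Courant algebroid of a fibre.

\begin{theorem}[Coisotropic reductions]\label{thm:coiso}
For a Courant algebroid $E\to M$ the following statements are equivalent:
\begin{enumerate}
\item $E$ is a coisotropic reduction of an exact Courant algebroid.
\item $E$ is a coisotropic reduction of some $\TT\R^N$.
\item There is a surjective submersion $p\colon C\to M$ with connected fibres such that $p^!E$ contains a Dirac structure.
\end{enumerate}
If $E$ itself contains a Dirac structure, then it is a coisotropic reduction of $\TT P$ with $\dim P=m+\frac r2$.
\end{theorem}

\begin{proof}
For the last claim apply Theorem~\ref{thm:exist} with $S=M$ and $V$ a complement of the Dirac structure. Then $t$ is a retraction, and Lemma~\ref{lem:tube} turns the projection into a reduction map. By Example~\ref{ex:standard} and Lemma~\ref{lem:stages}, every Courant algebroid with a Dirac structure therefore satisfies \textit{ii.)}. An exact Courant algebroid contains the Dirac structure $\ker\rho$. So \textit{i.)} implies \textit{ii.)}, and the converse is trivial.

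Assume \textit{iii.)}. The classes of the pairs $(e,X)$ with $Tp(X)=\rho(e)$ form a subbundle $W\subseteq p^!E$ of rank $r+\dim C-m$, and $q[e,X]=e$ is well defined. Its graph is Lagrangian and satisfies (P2). It is spanned by the sections coming from $e\in\Gamma(E)$ and vector fields $X$ that are $p$-related to $\rho(e)$, and these are closed under the bracket. So $E$ is a coisotropic reduction of $p^!E$, which satisfies \textit{ii.)}. By Lemma~\ref{lem:stages}, so does $E$.

Assume \textit{ii.)}, with reduction map $(p,W,q)$ defined on $C$. By (P2) and (P3) we have $\Ann TC\subseteq\ker q$ and $\rho(W)\subseteq TC$. Hence $q$ descends to $W/\Ann TC\subseteq\TT C$. The graph of the induced map is Lagrangian in $E\times\overline{\TT C}$. It is involutive by Lemma~\ref{lem:test} and Example~\ref{ex:standard} with $D=0$. It lies between $Z$ and $Z^\perp$, so it descends to a Dirac structure in $p^!E$.
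\end{proof}

The dimension $m+\frac r2$ is again optimal by Proposition~\ref{prop:optimal}. The conditions of the theorem have a pointwise consequence. Recall that for $x\in M$ the bracket makes $\mathfrak g_x=\ker\rho_x/\rho^*(T_x^*M)$ a quadratic Lie algebra.

\begin{proposition}[Isotropy obstruction]
If $E$ is a coisotropic reduction of an exact Courant algebroid, then every $\mathfrak g_x$ has a Lagrangian subalgebra. A quadratic Lie algebra is such a reduction if and only if it has a Lagrangian subalgebra.
\end{proposition}

\begin{proof}
Let $p(c)=x$ and $\mathfrak h=q(W_c\cap\ker\rho)$. This is the linear coisotropic reduction of the Lagrangian subspace $\ker\rho$, so it is Lagrangian in $E_x$. By (P2) it lies in $\ker\rho_x$, and hence it contains $\rho^*(T_x^*M)$.

Extend two elements of $W_c\cap\ker\rho$ to sections $a\sim e$ and $a'\sim e'$. Then $\rho\br{a,a'}=[\rho a,\rho a']$ vanishes at $c$, so $\br{e,e'}(x)\in\mathfrak h$ by (P4). Thus $\mathfrak h/\rho^*(T_x^*M)$ is a Lagrangian subalgebra. The converse over a point is contained in Theorem~\ref{thm:coiso}.
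\end{proof}

\begin{example}
Give $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ the pairing $k\oplus(-2k)$, where $k$ is the Killing form. It has signature $(3,3)$. A Lagrangian subalgebra would be the graph of an automorphism of $\mathfrak{so}(3)$ which rescales $k$ by $\frac12$, and there is none. So Theorem~\ref{thm:universal} fails for coisotropic reductions, even in split signature.
\end{example}

\subsection{Flat Models of Dirac Structures and Lie Bialgebroids}\label{sec:dirac}

Let $(p,W,q)\colon E'\proj E$ be a coisotropic reduction map. A Dirac structure $L'\subseteq E'$ \emph{reduces to} $L\subseteq E$ if $L'\cap W$ has constant rank and $q$ maps it fibrewise onto $L$.

Recall from \cite{LWX} that a Lie bialgebroid is the same as a \emph{Manin triple} $(E,L_1,L_2)$, that is, a Courant algebroid with two complementary Dirac structures. The Lie bialgebroid of a Poisson manifold $(P,\pi)$ corresponds to $(\TT P,TP,\gr\pi)$. We say that $(E',L_1',L_2')$ \emph{reduces to} $(E,L_1,L_2)$ if each $L_i'$ reduces to $L_i$ and
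\begin{equation}\label{eq:split}
W=(L_1'\cap W)\oplus(L_2'\cap W).
\end{equation}
In this case $(L_i',\,L_i'\cap W,\,L_i'\cap W^\perp)$, with the connections pulled back from $L_i$, are two constraint vector bundles, and they are dual to each other by \eqref{eq:split}. They are constraint Lie algebroids by (P2) and (P4). So they form a constraint Lie bialgebroid in the sense of \cite[Section 4.2]{DK}, whose reduction is $(L_1,L_2)$. Both notions of reduction are preserved by the composition in Lemma~\ref{lem:stages}.

\begin{proposition}[Poisson realizations]\label{prop:poisson}
Let $L$ be a Dirac structure in $E\to M$ and $V$ a complement. Let $(t,W,q)\colon\TT P\proj E$ be the reduction map given by Theorem~\ref{thm:exist} and Lemma~\ref{lem:tube}. For sufficiently small $P$ the following holds.
\begin{enumerate}
\item $q^{-1}(L)$ is the graph of a Poisson structure $\pi$ on $P$, and it reduces to $L$.
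\item If $V$ is a Dirac structure and the extension $\sigma$ is chosen with values in $V$, then $(\TT P,TP,\gr\pi)$ reduces to $(E,V,L)$.
\item If $\rho\colon L\to TM$ is an isomorphism, then $\pi$ is symplectic and $M\subseteq P$ is Lagrangian.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{i.)} The bundle $q^{-1}(L)$ is Lagrangian, and it is spanned by the sections $a\sim l$ with $l\in\Gamma(L)$. So it is a Dirac structure, and it clearly reduces to $L$. Suppose that an element \eqref{eq:w} of $q^{-1}(L)$ lies in $TP$. Then $\xi=0$, so $l+u\in L$ and $u=0$. Hence $l^\flat=0$, which gives $l=0$. Thus $q^{-1}(L)$ is transverse to $TP$ near $M$, and so it is the graph of a Poisson structure.

\textit{ii.)} From $\gr\pi\subseteq W$ and $\TT P=TP\oplus\gr\pi$ we get \eqref{eq:split}, and $TP\cap W$ has rank $\frac r2$. The section $\hat\sigma$ lies in the Dirac structure $V\times TV$ of $E\times\overline{\TT V}$, so its flow preserves this Dirac structure. Moreover, $R_0$ contains $0\times\ker Ts$, which has rank $\frac r2$. Therefore $\Phi_1(0\times\ker Ts)$ is a subbundle of rank $\frac r2$ in $\gr(q)\cap(V\times TP)$. It must be the graph of $q$ over all of $TP\cap W$, so $q(TP\cap W)\subseteq V$. Equality holds because $\ker q\subseteq\gr\pi$ meets $TP$ trivially.

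\textit{iii.)} The map $T^*M\to E/L\simeq L^*$ induced by $\rho^*$ is the transpose of $\rho|_L$, so it is an isomorphism. The element \eqref{eq:w} lies in $q^{-1}(L)$ if and only if $\rho^*\xi+u\in L$. Hence every pair $(l,u)$ occurs, and the vectors $\rho(l)+u$ fill $T_xP$. So $\pi$ is non-degenerate near $M$. If the covector part of such an element annihilates $TM$, then $\xi=0$ and $u=0$, so its vector part is tangent to $M$. Thus $M$ is coisotropic, and it has half the dimension of $P$.
\end{proof}

The second part is a local counterpart of the Poisson groupoid of \cite{MX}, and the third recovers the existence of symplectic realizations.

\begin{theorem}[Flat models]\label{thm:flat}\leavevmode
\begin{enumerate}
\item For every Dirac structure $L$ in a Courant algebroid $E$ there is a coisotropic reduction map $\TT\R^N\proj E$ under which $T\R^N$ reduces to $L$.
\item Every Lie bialgebroid $(A,A^*)$ is the reduction of a constraint Lie bialgebroid whose total component is the Lie bialgebroid $(T\R^{2N},T^*\R^{2N})$ of the canonical symplectic form.
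\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i.)} By Proposition~\ref{prop:poisson}, $L$ is the reduction of $\gr\pi_1$ for a Poisson manifold $(P_1,\pi_1)$. Apply the proposition again, now to $\TT P_1$ with the Dirac structure $TP_1$ and the complement $\gr\pi_1$. This gives a symplectic manifold $(P_2,\pi_2)$, containing $P_1$ as a Lagrangian submanifold, such that
\begin{equation}\label{eq:second}
(\TT P_2,\,TP_2,\,\gr\pi_2)\quad\text{reduces to}\quad(\TT P_1,\,\gr\pi_1,\,TP_1).
\end{equation}
So $TP_2$ reduces to $L$. For a closed embedding $P_2\subseteq\R^N$, the bundle $T\R^N$ reduces to $TP_2$ under the map of Example~\ref{ex:standard}.

\textit{ii.)} Run the same argument for $E=A\oplus A^*$, with $L=A$ and $V=A^*$ in the first step. Together with \eqref{eq:second} it shows that $(\TT P_2,TP_2,\gr\pi_2)$ reduces to $(E,A,A^*)$. By the Lagrangian neighbourhood theorem \cite{Wei71} and Lemma~\ref{lem:tube} we may assume that $P_2$ is an open subset of $T^*P_1$ with its canonical symplectic form.

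Let $C$ be a closed coisotropic submanifold of a symplectic manifold $(Y,\pi)$, with simple characteristic distribution $D$. Then $\pi^\sharp(\Ann D)=TC$, so under the map of Example~\ref{ex:standard} the Manin triple of $Y$ reduces to that of $C/D$. It therefore suffices to obtain $P_2$ from some $\R^{2N}$ by two reductions of this kind.

For a closed embedding $P_1\subseteq\R^k$, the submanifold $T^*\R^k|_{P_1}\times\R^2$ of $T^*\R^k\times\R^2$ is closed and coisotropic, with reduction $T^*P_1\times\R^2$. Next choose a proper function $f$ on $P_2$ and consider
\[
C=\{(z,y,\eta)\in P_2\times\R^2\mid y=f(z)\}.
\]
Since $f$ is proper, this is a closed hypersurface in $T^*P_1\times\R^2$. Its characteristics follow the Hamiltonian flow of $f$ while $\eta$ changes at unit speed. This flow is complete, because the level sets of $f$ are compact. So every characteristic meets $\{\eta=0\}$ exactly once, and the reduction of $C$ is symplectomorphic to $P_2$.
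\end{proof}

\subsection{Reduction of Symplectic NQ-Manifolds}\label{sec:graded}

An \emph{NQ-manifold} is a non-negatively graded manifold with a vector field $Q$ of degree one such that $Q^2=0$. It is \emph{symplectic of degree $n$} if it carries a $Q$-invariant symplectic form of degree $n$. For $n=1$ and $n=2$ these objects are Poisson manifolds and Courant algebroids \cite{Roy}.

In every degree there is a flat model. Let $\mathcal Y$ be a graded vector space with coordinates $y^i,\xi_i$ of non-negative degrees satisfying $|y^i|+|\xi_i|=n-1$, and put $\varpi=\dd\sum_i\xi_i\,\dd y^i$. Then $T[1]\mathcal Y$, with the de Rham vector field $Q$ and the form
\[
\omega_{\mathcal Y}=\Lie_Q\varpi ,
\]
is a symplectic NQ-manifold of degree $n$. For $n=1$ it corresponds to a symplectic vector space, and for $n=2$ to $\TT\R^N$.

\begin{theorem}[Universality in all degrees]\label{thm:graded}
Let $(\mathcal X,\omega,Q)$ be a symplectic NQ-manifold of degree $n\geq1$. Then there are a flat model $T[1]\mathcal Y$ of degree $n$ and morphisms of NQ-manifolds
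\[
j\colon\mathcal W\to T[1]\mathcal Y,\qquad p\colon\mathcal W\to\mathcal X,\qquad\text{with}\qquad j^*\omega_{\mathcal Y}=p^*\omega ,
\]
such that $j$ is a closed embedding and $p$ is a surjective submersion whose fibres have contractible bodies. Thus $\mathcal X$ is the symplectic reduction of the $Q$-submanifold $\mathcal W$.
\end{theorem}

\begin{proof}
Let $M$ be the body of $\mathcal X$. It is the $Q$-submanifold on which all functions of positive degree vanish, and $Q$ restricts to zero on it. Using a splitting of $\mathcal X$, choose finitely many vector fields $Z_a$ of degrees $-k_a$, with $1\le k_a\le n$, whose values span the directions normal to $M$ at every point of $M$. Let $\mathcal V$ be the graded vector space with coordinates $v^a$ of degree $k_a-1$, and write $w^a=Qv^a$ for the remaining coordinates on $T[1]\mathcal V$. On $\mathcal X\times T[1]\mathcal V$ consider
\[
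Z=\sum_av^aZ_a,\qquad X=[Q,Z]=\sum_a\big(w^aZ_a\pm v^a[Q,Z_a]\big).
\]
The vector field $X$ has degree zero, commutes with $Q$, and vanishes on $\mathcal X\times\{0\}$. So its flow $\varphi_\tau$ consists of $Q$-morphisms and exists up to time $1$ near $M\times\{0\}$.

Let $\mathcal W$ be the restriction of $M\times T[1]\mathcal V$ to a small neighbourhood $U$ of $M\times\{0\}$ in its body, with inclusion $i$ into $\mathcal X\times T[1]\mathcal V$. Put $p=\mathrm{pr}_{\mathcal X}\circ\varphi_1\circ i$. At a point $(x,0)$ the linearization of $X$ kills $T_x\mathcal X$, takes values in $T_x\mathcal X$, and sends the direction of $w^a$ to $Z_a(x)$. Hence $Tp$ is the identity on $T_xM$ and its image contains all $Z_a(x)$, so it is surjective. After shrinking $U$ by Lemma~\ref{lem:tube}, $p$ is a surjective submersion whose fibres have contractible bodies.

Regard $\omega$ as a form on the product. It has positive degree, so $i^*\omega=0$. From $\Lie_Q\omega=0$ and $\dd\omega=0$ we get $\Lie_X\omega=\Lie_Q\Lie_Z\omega=\pm\Lie_Q\,\dd\iota_Z\omega$. Integrating along the flow gives
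\[
p^*\omega=\Lie_Q\,\dd\lambda,\qquad\lambda=\pm\int_0^1i^*\varphi_\tau^*\iota_Z\omega\;\dd\tau ,
\]
where $\lambda$ is a one-form of degree $n-1$ on $\mathcal W$.

Let $(y^i)$ be the list consisting of the components of a closed embedding of $U$ into a Euclidean space, all $v^a$, and all $w^a$ of degree less than $n$. Their differentials generate the one-forms of degree $n-1$, so $\lambda=\sum_i\xi_i\,\dd y^i$ for functions $\xi_i$ on $\mathcal W$ of degree $n-1-|y^i|$. The functions $(y,\xi)$ define a map $\mathcal W\to\mathcal Y$ which pulls $\varpi$ back to $\dd\lambda$. It lifts to the $Q$-morphism
\[
j=(y,\xi,Qy,Q\xi)\colon\mathcal W\to T[1]\mathcal Y,
\]
and $j^*\omega_{\mathcal Y}=\Lie_Q\dd\lambda=p^*\omega$. The components of $j$ include a closed embedding of $U$ and all the coordinates $v^a$ and $w^a=Qv^a$. Hence $j$ is a closed embedding.
\end{proof}

The map $p$ is close in spirit to the gauge-fixed solutions of the Maurer--Cartan equation that \v{S}evera and \v{S}ira\v{n} \cite{SS} use for the local integration of NQ-manifolds.

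\appendix
\section{Flows and Retractions}\label{sec:app}

For completeness we recall two known facts used above. The first goes back to \cite{Sev}, see also \cite{BLM}.

\begin{lemma}[Flow of a section]\label{lem:flow}
Let $\sigma$ be a section of a Courant algebroid $G$ and let $\varphi_\tau$ be the flow of $\rho(\sigma)$. On the domain of $\varphi_\tau$ there are bundle isomorphisms $\Phi_\tau$ over $\varphi_\tau$ with $\Phi_0=\mathrm{id}$ and
\[
\tfrac{\dd}{\dd\tau}\Phi_\tau^*b=\Phi_\tau^*\br{\sigma,b},\qquad\text{where}\quad\Phi_\tau^*b=\Phi_\tau^{-1}\circ b\circ\varphi_\tau .
\]
\begin{enumerate}
\item The $\Phi_\tau$ preserve the pairing, the anchor and the bracket.
\item If $L$ is involutive with support and $\sigma\in\Gamma(G,L)$, then the $\Phi_\tau$ preserve $L$.
\item If $\sigma(z)=0$, then $\nu\,b(z)=\br{\sigma,b}(z)$ defines an endomorphism $\nu$ of $G_z$, and $\Phi_\tau=\exp(-\tau\nu)$ on $G_z$.
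\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, $\br{\sigma,\cdot\,}$ is a derivation of the vector bundle $G$ with symbol $\rho(\sigma)$. It therefore corresponds to a linear vector field on $G$, and $\Phi_\tau$ is its flow. The derivation is compatible with the bracket and the pairing by \eqref{eq:axioms}, and with the anchor because $\rho$ preserves brackets. This gives the first part. In the second part $\rho(\sigma)$ is tangent to the support and the derivation preserves $\Gamma(G,L)$, so the linear vector field is tangent to the closed submanifold $L$. The third part is the defining equation evaluated at the fixed point $z$.
\end{proof}

\begin{lemma}[Retractions]\label{lem:tube}
Let $t\colon P\to M$ be a smooth retraction onto a closed submanifold of codimension $k$. Every neighbourhood of $M$ contains an open neighbourhood on which $t$ is a submersion with fibres diffeomorphic to $\R^k$.
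\end{lemma}

\begin{proof}
Near $M$ the map $t$ is a submersion. The exponential maps of a Riemannian metric on its fibres send a neighbourhood of zero in $\ker Tt|_M$ to $P$ and intertwine the two projections to $M$. As in the tubular neighbourhood theorem, this map is an open embedding on every sufficiently thin open disc bundle.
\end{proof}

\end{document}
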